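# A short proof of the diffusion limit for the Wright–Fisher model with indirect selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goudenège and Zitt proved a diffusion limit for a Wright–Fisher model with spiteful males when the sex ratio $s$ is less than 1. We give a short proof. We observe the population half a generation earlier, so that the types in the urn are independent. The variance then follows from Wald's identity, and the drift follows from recolouring one ball. Both computations need only a law of large numbers, with no rate of convergence. One further estimate proves the theorem for $s\ge1$, a case they left open.

## 1. Introduction

### The model

Fix $s>0$ and $\beta\in\mathbb R$. Let $n$ be large and put $f=\lfloor sn\rfloor$. An urn holds $n$ balls (males), each white or black. A *season* consists of $f$ uniform draws from the urn. Each ball drawn is marked. It is then removed if it is white and put back if it is black. If the urn empties, the season stops; this requires $s\ge1$ and all balls white.

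Let $K\ge1$ be the number of marked balls at the end of the season, let $W$ be the number of marked white balls, and put $Z=W/K$. Direct selection acts through

$$
\theta_n(z)=\frac{(1+\beta/n)z}{1+\beta z/n}=z+\frac{\beta}{n}z(1-z)+O(n^{-2}),\qquad 0\le z\le1. \tag{1}
$$

Let $X^n_k$ be the proportion of white balls in generation $k$. Run a season with this generation and put $Y^n_k=\theta_n(Z)$, the proportion of white eggs. Generation $k+1$ consists of $n$ balls, each independently white with probability $Y^n_k$.

For $x\in[0,1]$, define $T=T(x)$ and $v=v(x)$ by

$$
x(1-e^{-T})+(1-x)T=s,\qquad v=1-e^{-T}. \tag{2}
$$

There is a unique solution unless $x=1$ and $s\ge1$. In that case put $T=\infty$ and $v=1$. We always have $T\ge s$, so $v\ge1-e^{-s}>0$. Wherever $T<\infty$, the implicit function theorem shows that $v$ is smooth and

$$
v'=\rho\,(T-v),\qquad\text{where }\rho=\frac{1-v}{1-xv}. \tag{3}
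$$

Put

$$
a(x)=\frac{x(1-x)}{v(x)},\qquad b(x)=x(1-x)\Big(\beta-\frac{v'(x)}{v(x)^2}\Big)\qquad(0<x<1),
$$

and $a=b=0$ elsewhere on $\mathbb R$.

**Theorem.** *Let $s>0$ and $\beta\in\mathbb R$, and suppose $X^n_0\to x_0\in[0,1]$. Then $(X^n_{\lfloor nt\rfloor})_{t\ge0}$ converges weakly in the Skorokhod space $D([0,\infty),[0,1])$ to the unique solution of*

$$
dX_t=b(X_t)\,dt+\sqrt{a(X_t)}\,dB_t,\qquad X_0=x_0. \tag{4}
$$

### Previous work

For $s<1$ this is the main theorem of Goudenège and Zitt [GZ, Theorem 7], whose $v_s$ is our $v$. We use the scalings $\lfloor nt\rfloor$ and $\beta/n$ with which their proof is carried out. For $s\ge1$ they obtain convergence only until the process reaches a fixed level below 1, and they leave the behaviour at 1 open [GZ, Remark 8].

I know of no other proof. Theirs treats recurrences for one-ball and two-ball probabilities as numerical schemes for first-order PDEs, and proves error bounds for these schemes and their discrete derivatives. It then expands $Z$ and $Z^2$ to second order, using cancellations between covariances, and controls the remainders by negative dependence.

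### What is new

Sections 2–4 prove the full theorem of [GZ] without any of those steps. The main idea is to study the chain $Y^n$ in place of $X^n$. Given $Y^n_k$, the colours in the next urn are independent, and the two coefficients can be read off from two exact identities, (5) and (7) below. Section 5, which is not needed for $s<1$, settles the case $s\ge1$.

No result of [GZ] is used. Their quantitative estimates for a single season are not needed and are not reproved.

Several ingredients have precedents.

- Embedding an urn in continuous time is classical [AK].
- A Poisson heuristic for (2), due to J. E. Taylor, is recorded in [GZ, §3.2].
- In [GZ, §2.1] it is observed that a ball's own colour does not affect whether it is drawn, and a recolouring coupling is used to prove an inequality.
- Conditioning on one coordinate, as in (7), is the device behind the Margulis–Russo formula. It is used for the bias of stopped sample means in [SRR].
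- A stopping bias also produces the drift in a different Wright–Fisher model, treated by renewal theory in [ACD].

### Standard tools

We use the same two textbook results on diffusions as [GZ]. In both, $a\ge0$ and $b$ are bounded continuous functions on $\mathbb R$.

**(A) Existence and uniqueness** [KS, §§5.2–5.4]. Equation (4) has a weak solution. If $a$ and $b$ are Lipschitz, pathwise uniqueness holds (Yamada–Watanabe). By localisation, if they are Lipschitz on an interval, it holds up to the exit time from that interval. Pathwise uniqueness implies uniqueness in law.

**(B) Diffusion approximation** [D, Theorem 8.7.1 and Lemma 8.8.2]. Suppose (4) has uniqueness in law from every starting point. Let $Y^n$ be Markov chains on $[0,1]$, and let $\Delta$ denote the one-step increment from the state $p$. Suppose that, uniformly in $p$,

$$
n\mathbb E\Delta\to b(p),\qquad n\mathbb E\Delta^2\to a(p),\qquad n\mathbb E\Delta^4\to0 .
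$$

If $Y^n_0\to x_0$, then $(Y^n_{\lfloor nt\rfloor})$ converges weakly to the solution of (4). By conditioning on $Y^n_0$, it is enough that $Y^n_0\to x_0$ in probability.

Our coefficients vanish outside $(0,1)$, so solutions started in $[0,1]$ stay there. Throughout, $C$ denotes a constant depending only on $s$ and $\beta$.

## 2. A law of large numbers

Give the balls independent rate-one Poisson clocks $N_1,\dots,N_n$, independent of the colours. Every ring of a black ball counts as a draw of that ball, and so does the first ring of a white ball. By lack of memory, each draw is uniform among the balls still in the urn. The season ends at the time $\tau$ of the $f$-th draw, with $\tau=\infty$ if there is none. The marked balls are those that have rung by time $\tau$.

**Lemma 1.** *Suppose the proportion of white balls tends to $x$ in probability. Then, in probability,*

$$
\tau\to T(x),\qquad K/n\to v(x),\qquad W/n\to xv(x).
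$$

*Moreover, with $\varepsilon=16^{-1/s}$, we have $\mathbb P(K\le\varepsilon n)\le2^{-n}$ for every colouring. Consequently $n/K\to1/v(x)$ in $L^4$.*

*Proof.* Fix $t$ and let the draws continue past $\tau$. Consider three counts up to time $t$: draws, balls that have rung, and white balls that have rung. Given the colours, each is a sum of $n$ independent variables of variance at most $t$. By Chebyshev's inequality, the counts divided by $n$ converge in probability to

$$
x(1-e^{-t})+(1-x)t,\qquad 1-e^{-t},\qquad x(1-e^{-t}).
$$

The counts are nondecreasing in $t$, and the first limit is strictly increasing. Taking $t$ just below and just above $T(x)$ proves the first assertion. If $T(x)=\infty$, take $t$ large and use $W\le K\le n$.

The first $f$ rings occur by time $\tau$, and their labels are independent and uniform. If $K\le\varepsilon n$, these labels all lie in some set of at most $\varepsilon n$ balls. Since $f\ge sn/2$, a union bound over such sets gives probability at most $2^n\varepsilon^f\le2^{-n}$.

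Finally, $n/K\le1/\varepsilon$ outside this event and $n/K\le n$ always. This gives the convergence in $L^4$. ∎

## 3. A season with independent colours

In this section each ball is independently white with probability $p=p_n$, where $p_n\to x\in[0,1]$. We write $q=1-p$. The functions $T,v,v',\rho$ are evaluated at $x$.

**Lemma 2 (variance).** *We have $n\mathbb E(Z-p)^2\to a(x)$ and $\mathbb E(Z-p)^4\le Cn^{-2}$.*

*Proof.* List the balls in the order of their first rings, and let $\eta_k$ be the indicator that the $k$-th is white. The $\eta_k$ are independent Bernoulli($p$) variables, independent of the clocks. Put $S_k=\sum_{j\le k}(\eta_j-p)$, so that $Z-p=S_K/K$.

For $k<n$, the event $\{K>k\}$ says that fewer than $f$ draws precede the first ring of the $(k+1)$-th ball in the list. It is determined by the clocks and $\eta_1,\dots,\eta_k$. So, given the clocks, $K\le n$ is a stopping time for the random walk $S$. Optional stopping for the martingale $S_k^2-kpq$ and the submartingale $S_k^4$ gives

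$$
\mathbb ES_K^2=pq\,\mathbb EK, \tag{5}
$$

$$
\mathbb ES_K^4\le\mathbb ES_n^4\le npq+3n^2p^2q^2\le n^2. \tag{6}
$$

Thus $S_K^2/n$ is bounded in $L^2$, while $(n/K)^2\to v^{-2}$ in $L^2$ by Lemma 1. Hence

$$
n\mathbb E(Z-p)^2=\mathbb E\Big[\frac{S_K^2}{n}\Big(\frac nK\Big)^2\Big]=\frac{pq\,\mathbb EK}{nv^2}+o(1)\to\frac{x(1-x)}{v}.
$$

Splitting on the event $\{K\le\varepsilon n\}$ gives $\mathbb E(Z-p)^4\le2^{-n}+(\varepsilon n)^{-4}n^2$. ∎

**Lemma 3 (drift).** *If $s<1$, then $n\mathbb E(Z-p)\to-x(1-x)\,v'/v^2$.*

*Proof.* **Step 1: recolouring one ball.** Keep all the clocks and the colours of balls $2,\dots,n$. Run the season twice, once with ball 1 white and once with ball 1 black. Call these the white and black seasons, and denote their quantities by superscripts $\circ$ and $\bullet$. Lemma 1 applies to both. Put $J=K^\circ-K^\bullet$.

In the original season, let $\xi_i$ indicate that ball $i$ is white and let $I_i$ indicate that it is marked. Then $Z-p=\sum_i(\xi_i-p)I_i/K$. Ball 1 is marked exactly when fewer than $f$ draws precede its first ring, so $I_1$ does not depend on $\xi_1$. By symmetry, and then by averaging over $\xi_1$,

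$$
\mathbb E(Z-p)=n\,\mathbb E\frac{(\xi_1-p)I_1}{K}=npq\,\mathbb E\Big[I_1\Big(\frac1{K^\circ}-\frac1{K^\bullet}\Big)\Big].
$$

If $I_1=0$ the two seasons coincide, so the factor $I_1$ can be dropped. Therefore

$$
n\mathbb E(Z-p)=-pq\,\mathbb E\Big[J\cdot\frac n{K^\circ}\cdot\frac n{K^\bullet}\Big]. \tag{7}
$$

We next show that $\mathbb EJ\to v'$. The two factors in (3) come from Steps 2 and 3.

**Step 2: the draws wasted by ball 1.** Let $r=(N_1(\tau^\bullet)-1)^+$ be the number of repeat draws of ball 1 in the black season. If the urn always holds at least $m$ balls, each draw picks ball 1 with conditional probability at most $1/m$. Then $r$ is stochastically dominated by a Binomial$(f,1/m)$ variable, so

$$
\mathbb E[r^2\mid\text{colours}]\le f/m+(f/m)^2. \tag{8}
$$

Taking $m=n-f\ge(1-s)n$ shows that $r$ is bounded in $L^2$.

Since $\tau^\bullet\to T<\infty$ in probability, $r=(N_1(T)-1)^+$ with probability tending to 1. Hence

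$$
\mathbb Er\to\mathbb E(N_1(T)-1)^+=T-1+e^{-T}=T-v.
$$

**Step 3: what those draws do in the white season.** By time $\tau^\bullet$, the white season has made the same draws as the black season, except for the $r$ repeats. So it has marked the same balls and has $r$ draws left. Thus $J$ is the number of these remaining draws that mark a new ball, and $0\le J\le r$. By the strong Markov property of the clocks at $\tau^\bullet$,

$$
\mathbb EJ=\mathbb E\sum_{j=1}^r\pi_j, \tag{9}
$$

where $\pi_j$ is the fraction of unmarked balls in the urn just before the $j$-th remaining draw (and is 0 if the urn is empty).

If $k$ balls are marked at that moment and $w$ of them are white, then $\pi_j=(n-k)/(n-w)$. Here $|k-K^\bullet|\le r$ and $|w-W^\bullet|\le r$. Since $r/n\to0$ in probability and $\rho=(1-v)/(1-xv)$, Lemma 1 gives

$$
\delta:=\max_{1\le j\le r}|\pi_j-\rho|\to0\quad\text{in probability},
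$$

where $\delta=0$ if $r=0$. As $\delta\le1$, we get $|\mathbb EJ-\rho\,\mathbb Er|\le\|r\|_2\|\delta\|_2\to0$. By Step 2 and (3),

$$
\mathbb EJ\to\rho\,(T-v)=v'. \tag{10}
$$

Finally, $J$ is bounded in $L^2$, and $n^2/(K^\circ K^\bullet)\to v^{-2}$ in $L^2$ by Lemma 1. So (7) and (10) prove the lemma. ∎

## 4. Proof of the theorem for $s<1$

The function $v$ is smooth and positive on $[0,1]$. Hence $a$ and $b$ are Lipschitz on $\mathbb R$, and (4) has a unique solution by (A).

The sequence $(Y^n_k)_{k\ge0}$ is a Markov chain. By (1), its increment from the state $p$ is

$$
\Delta=\theta_n(Z)-p=(Z-p)+\frac\beta nZ(1-Z)+O(n^{-2}),
$$

where $Z$ is as in Section 3. If $p=p_n\to x$, then $Z\to x$ in probability, and Lemmas 2 and 3 give

$$
n\mathbb E\Delta\to b(x),\qquad n\mathbb E\Delta^2\to a(x),\qquad\mathbb E\Delta^4\le Cn^{-2}. \tag{11}
$$

The limits hold along every convergent sequence $(p_n)$ in $[0,1]$, and $a$ and $b$ are continuous. By compactness, the convergence is uniform in $p$. Also $Y^n_0\to x_0$ in probability, by Lemma 1 applied to the initial urn. By (B), $(Y^n_{\lfloor nt\rfloor})$ converges weakly to the solution of (4).

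It remains to compare $X^n$ with $Y^n$. For $k\ge1$,

$$
X^n_k-Y^n_k=(X^n_k-Y^n_{k-1})-(Y^n_k-Y^n_{k-1}).
$$

The first term is a binomial sampling error, with fourth moment at most $n^{-2}$ by the bound on $\mathbb ES_n^4$ in (6). The second has fourth moment at most $Cn^{-2}$ by (11). Summing over $k$ gives

$$
\mathbb E\max_{1\le k\le nt}|X^n_k-Y^n_k|^4\le Ct/n\to0 .
$$

Since also $X^n_0-Y^n_0\to0$ in probability, the two rescaled chains have the same limit. ∎

This completes the proof of the theorem of Goudenège and Zitt.

## 5. The case $s\ge1$

Lemmas 1 and 2 and formulas (7)–(9) hold for every $s>0$. The function $a$ is continuous because $v\ge1-e^{-s}$. To repeat Section 4 we need the limit of the drift, the continuity of $b$ at 1, and uniqueness for (4).

**The drift for $x<1$.** Let $q>0$, and let $m$ be the number of black balls in the black season. These balls never leave the urn, so (8) holds with this $m$. Since $m-1$ is Binomial$(n-1,q)$,

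$$
\mathbb E\frac1{m(m+1)}=\frac1{n(n+1)q^2}\sum_{j=0}^{n-1}\binom{n+1}{j+2}q^{j+2}p^{n-1-j}\le\frac1{(nq)^2}.
$$

Together with (8), this gives

$$
\|1/m\|_2\le\frac{\sqrt2}{nq},\qquad\|r\|_2\le\frac Cq. \tag{12}
$$

The proof of Lemma 3 used $s<1$ only to ensure that $T<\infty$ and that $r$ is bounded in $L^2$. Both facts hold when $p_n\to x<1$. So Lemma 3 and (10) remain valid for $x<1$.

**The drift near 1.** We claim that, uniformly in $n$ and $q\in(0,1]$,

$$
\mathbb EJ\le C\log(e/q). \tag{13}
$$

Let $L\ge0$, and let $U$ be the number of clocks that have not rung by time $L$. Then $U$ is independent of $m$, and $\mathbb EU^2\le n\mathbb EU=n^2e^{-L}$. We bound the sum in (9) in two cases.

- If $\tau^\bullet\le L$, the sum is at most $r\le N_1(L)$.
- If $\tau^\bullet>L$, at most $U$ balls are unmarked during the remaining draws. A nonempty urn in the white season holds at least $\max(m-1,1)\ge m/2$ balls. So each $\pi_j\le2U/m$.

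By the Cauchy–Schwarz inequality and (12),

$$
\mathbb EJ\le L+2\|r\|_2\,\|U\|_2\,\|1/m\|_2\le L+Cq^{-2}e^{-L/2}.
$$

Taking $L=4\log(1/q)$ proves (13).

Put $\omega(y)=y\log(e/y)$ and $\omega(0)=0$. This function is continuous, increasing and concave on $[0,1]$. By (10) and (13), $0\le v'(x)\le C\log(e/(1-x))$ for $x<1$. Hence

$$
|b(x)|\le C\omega(1-x)\qquad(0\le x\le1), \tag{14}
$$

and $b$ is continuous at 1.

Next, use $K^\circ\ge K^\bullet$, $J\le n$ and the tail bound of Lemma 1 in (7). With (13), this gives

$$
n|\mathbb E(Z-p)|\le q\big(\varepsilon^{-2}\,\mathbb EJ+n^32^{-n}\big)\le C\omega(q).
$$

So $n\mathbb E(Z-p)\to0$ when $p_n\to1$. Thus (11) holds for every $x\in[0,1]$.

**Uniqueness.** The coefficients are Lipschitz on $(-\infty,c]$ for each $c<1$. By (A), solutions exist and are pathwise unique up to the hitting time $\zeta$ of 1. It suffices to show that every solution stays at 1 after $\zeta$.

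Put $g(t)=\mathbb E[(1-X_{\zeta+t});\,\zeta<\infty]$. The stochastic integral over $(\zeta,\zeta+t]$ has mean zero. So (14) and Jensen's inequality give

$$
g(t)\le C\int_0^t\omega(g(u))\,du.
$$

Since $\int_0^1dy/\omega(y)=\infty$, Osgood's lemma gives $g\equiv0$. Pathwise uniqueness follows.

The rest of Section 4 now applies unchanged, and the theorem holds for every $s>0$. ∎
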